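\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{{\cal C}}
\def\VF{{\rm VF}}
\begin{document}
\title{A short proof of a min-max relation\\ for odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For a graph $G$, write $\nu(G)$ for the largest number of pairwise vertex-disjoint odd cycles and
$\tau(G)$ for the smallest number of vertices meeting all odd cycles.
Kr\'al', Sereni and Stacho [SIAM J.~Discrete Math.~26 (2012), 884--895] proved that
$\tau(G)\le 6\nu(G)$ for planar $G$. We give a short self-contained proof of their theorem,
in its general form for signed graphs. Euler's formula and a greedy argument replace
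the duality theory of $T$-joins.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A basic question about any packing problem is whether the absence of a large packing can be
certified by a small transversal. We consider this question for odd cycles.
Let $\nu(G)$ denote the largest number of pairwise vertex-disjoint odd cycles in a graph $G$, and
let $\tau(G)$ denote the smallest size of a set of vertices meeting every odd cycle of $G$.
Disjoint cycles are met in distinct vertices, so $\nu(G)\le\tau(G)$.

For the family of all cycles, Erd{\H o}s and P\'osa~\cite{bib-erdos65} bounded
the transversal number by a function of the packing number. Reed~\cite{bib-reed99} showed that
no such function exists for odd cycles, even in the projective plane, but that one does exist for
odd cycles in planar graphs. The first linear bound in the planar case, $\tau(G)\le 10\nu(G)$, is due to
Fiorini, Hardy, Reed and Vetta~\cite{bib-fiorini07}. Kr\'al', Sereni and Stacho~\cite{bib-kral12}
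lowered the constant to six, and Puhlmann and Schlomberg~\cite{bib-puhlmann25} have since
lowered it to four. The graph $K_4$ shows that it cannot be less than two.
For edge-disjoint odd cycles and edge transversals in planar graphs, two is
the exact value~\cite{bib-kral04}.

The proof in~\cite{bib-kral12} has three parts. The first treats clusters of odd faces, called clouds,
in $3$-connected graphs. The second, a theorem on graphs with ``deadly'' faces, is proved by
a case analysis of optimal dual solutions of the $T$-join problem.
The third reduces the general case to the $3$-connected one.
The proof in~\cite{bib-puhlmann25} analyzes clouds more finely and quotes the theorem on
deadly faces, so it depends on the second part as well.

The aim of this note is a short proof of the bound $\tau(G)\le 6\nu(G)$ (Theorem~\ref{thm-main}).
The bound is not new; the point is that it needs no $T$-join duality, no clouds and
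no assumption on connectivity. We greedily choose a set $P$ of vertex-disjoint odd faces,
delete their vertices and apply induction. The transversal obtained is then repaired.
Four vertices per face of $P$ take care of the odd faces outside $P$ (Section~\ref{sec-faces}), and
two more per face take care of $P$ itself (Section~\ref{sec-deleted}).
As in~\cite{bib-kral12}, the result holds for signed graphs and
comes with a polynomial-time algorithm (Corollary~\ref{cor-alg}).

Several ingredients have appeared before.
The description of transversals by parities of faces comes from~\cite{bib-fiorini07}, and
we use it in the form given in~\cite{bib-puhlmann25}.
Repeatedly choosing a face whose neighbors can be met by few vertices is the method
of~\cite{bib-kral12}, where five vertices are used; see also~\cite{bib-schlomberg23},
where disjoint faces are deleted in rounds to build a packing.
The idea of correcting only the parities around a face, rather than meeting all its neighbors,
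is used in~\cite{bib-puhlmann25}, in a more demanding lemma than our Lemma~\ref{lm-local}.
We prove Lemma~\ref{lm-local} with the Euler contributions of Lebesgue~\cite{bib-lebesgue40}.
Finally, Lemma~\ref{lm-extend}, which takes the place of the theorem on deadly faces,
adapts the classical argument that makes a dominating set of size $k$ connected by adding
at most $2k-2$ vertices (see Duchet and Meyniel~\cite{bib-duchet82}).
A similar charge of two per component appears in the primal-dual method of
Goemans and Williamson~\cite{bib-goemans95}.

\section{Notation}

Graphs are finite and simple, and they need not be connected. In a {\em signed} graph,
every edge is declared odd or even, and a cycle is {\em odd} when the number of its odd edges is odd.
A {\em transversal} is a set of vertices meeting all odd cycles, and a {\em packing} is a set of
pairwise vertex-disjoint odd cycles. We write $\tau(G)$ for the minimum size of a transversal and
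$\nu(G)$ for the maximum size of a packing. Declaring all edges odd gives back the parameters
of Section~\ref{sec-intro}.

Let $G$ be a plane signed graph. Two distinct faces {\em touch} if some vertex is incident with both, and
they are {\em vertex-disjoint} otherwise.
For a set $K$ of faces, let $\partial K$ be the set of edges that have a face of $K$
on exactly one of their two sides. A face $f$ is {\em odd} if $\partial\{f\}$ contains an odd number
of odd edges, and a set of faces is {\em odd} if it contains an odd number of odd faces.
Faces and sets of faces that are not odd are {\em even}.

Since $\partial K$ is the symmetric difference of the sets $\partial\{f\}$ with $f\in K$,
the set $K$ is odd exactly when $\partial K$ contains an odd number of odd edges.
Going around a vertex, we enter $K$ as often as we leave it, so $\partial K$ has even degree
at every vertex and splits into cycles. Hence, if $K$ is odd, then $\partial K$ contains an odd cycle.
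In particular, there is an odd cycle on the boundary of every odd face.

\subsection{Transversals and classes of faces}

The {\em vertex-face incidence graph} $\VF(G)$ is the simple bipartite graph whose {\em nodes} are
the vertices and the faces of $G$, each face being adjacent to the vertices incident with it.
It is planar, since its edges can be drawn inside the faces of $G$.
Given $X\subseteq V(G)$, call two faces equivalent if they are joined by a path of $\VF(G)$
that uses no vertex of $G$ outside $X$. The equivalence classes are the {\em $X$-classes}.
We will often use the following: if $X\subseteq Y$, then every $Y$-class is a union of $X$-classes.

The next criterion is known~\cite{bib-fiorini07,bib-puhlmann25}; its proof takes a few lines.

\begin{proposition}
\label{prop-parity}
A set $X$ of vertices of a plane signed graph is a transversal if and only if every $X$-class is even.
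\end{proposition}

\begin{proof}
If an $X$-class $K$ is odd, then $\partial K$ contains an odd cycle. This cycle avoids $X$,
because an edge with an end in $X$ has faces of the same $X$-class on its two sides.

Conversely, let $C$ be an odd cycle avoiding $X$ and let $K$ be the set of faces inside $C$.
Then $\partial K=E(C)$, so $K$ is odd. The faces incident with a vertex of $X$ all lie on the same
side of $C$. So $K$ is a union of $X$-classes, and one of them is odd.
\end{proof}

\section{Faces in classes}
\label{sec-faces}

This section provides the faces to be deleted in the induction. Signs play no role in it.
The first lemma deals with the surroundings of a single face.

\begin{lemma}
\label{lm-local}
Let $A$ be a non-empty set of faces of a plane graph $G$. There exist a face $f\in A$ and
a set $U$ of at most four vertices such that every $U$-class not containing $f$ contains
an even number of faces of $A$ that touch $f$.
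\end{lemma}

\begin{proof}
Let $B$ be a subgraph of $\VF(G)$ with node set $A\cup V(G)$ in which any two touching faces of $A$
have a common neighbor, and which is edge-minimal with this property. Minimality means:
\begin{itemize}
\item[$(*)$] for every edge $fu$ of $B$ with $f\in A$, there is a face $g\in A\setminus\{f\}$ such that
$u$ is the only common neighbor of $f$ and $g$ in $B$.
\end{itemize}
If some $f\in A$ has at most four neighbors in $B$, take them as $U$. All faces of $A$ touching $f$
then lie in the $U$-class of $f$, and we are done. So assume that every face of $A$ has degree at least five in $B$.

Replace $B$ by one of its components that contains a face of $A$. By $(*)$, no node has degree one.
Embed $B$ in the plane and call its faces {\em regions}. Each region is bounded by a closed walk
that never turns straight back. As $B$ is simple and bipartite, this walk has length $2k$ with $k\ge 2$, and
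it is a cycle if $k\le 3$.

For a face $f\in A$ in $B$, let $u_1,\ldots,u_m$ be its neighbors in cyclic order, with indices modulo $m$.
Let $d_i$ be the degree of $u_i$ in $B$, and let $2k_i$ be the length of the boundary of the region
that lies at $f$ between the edges $fu_i$ and $fu_{i+1}$. Set
$$\sigma(f)=\sum_{i=1}^m\left(\frac12-\frac1{d_i}\right)+\sum_{i=1}^m\left(\frac12-\frac1{k_i}\right)
=m-\sum_{i=1}^m\frac1{d_i}-\sum_{i=1}^m\frac1{k_i}\;.$$
Suppose that $B$ has $e$ edges and $r$ regions, and that its nodes are $a$ faces and $b$ vertices of $G$.
When $\sigma$ is summed over the $a$ faces, a vertex of degree $d$ is counted $d$ times and
a region with boundary of length $2k$ is counted $k$ times. The sum is therefore $e-b-r$,
which equals $a-2$ by Euler's formula. So we can fix $f$ with $\sigma(f)<1$.

If $k_i=2$, then the corresponding region is bounded by a cycle $fu_igu_{i+1}$, where the edge $u_ig$ is
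next to $u_if$ in the cyclic order at $u_i$. This face $g$ has two common neighbors with $f$,
so it cannot be the face that $(*)$ provides for $fu_i$. Likewise, if $k_{i-1}=2$, then the edge next to $u_if$
on the other side leads to a face that cannot serve in $(*)$. Consequently,
\begin{itemize}
\item[(a)] if $d_i=2$, then $k_{i-1}>2$ and $k_i>2$, and
\item[(b)] if $d_i=3$, then $k_{i-1}>2$ or $k_i>2$.
\end{itemize}

Consider the cyclic sequence $d_1,k_1,\ldots,d_m,k_m$. A term equal to $2$ contributes $0$ to $\sigma(f)$,
a term equal to $3$ contributes $1/6$, and a larger term contributes at least $1/4$.
Since $\sigma(f)<1$, at most five terms exceed $2$. By (a), no two consecutive terms equal $2$, so
at least $m\ge 5$ terms exceed $2$. It follows that $m=5$ and that the terms equal to $2$ alternate with
the other five. One of those five equals $3$, as otherwise $\sigma(f)\ge 5/4$.
By (b), the terms equal to $2$ cannot be $k_1,\ldots,k_5$. Hence $d_1=\cdots=d_5=2$ and, say, $k_1=3$.

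Let $fu_1gwg'u_2$ be the cycle bounding the corresponding region, and put $U=\{w,u_3,u_4,u_5\}$.
The faces $g$ and $g'$ are distinct, both touch $f$, and they lie in the same $U$-class thanks to $w$.
Since $d_1=d_2=2$, every other face of $A$ touching $f$ is adjacent to $u_3$, $u_4$ or $u_5$, and
so it lies in the $U$-class of $f$. Thus $f$ and $U$ are as required.
\end{proof}

Applying Lemma~\ref{lm-local} greedily gives the statement that we need later.

\begin{lemma}
\label{lm-greedy}
Let $A$ be a set of faces of a plane graph $G$. There exist a set $P\subseteq A$ of pairwise
vertex-disjoint faces, non-empty if $A$ is non-empty, and a set $U$ of at most $4|P|$ vertices such that
every $U$-class disjoint from $P$ contains an even number of faces of $A$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A$ is empty, take $P=U=\emptyset$. Otherwise, let $f$ and $U_0$ be
the face and the set given by Lemma~\ref{lm-local}, and let $N$ be the set of faces of $A$ touching $f$.
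Induction applied to $A'=A\setminus(N\cup\{f\})$ gives sets $P'$ and $U'$.
Put $P=P'\cup\{f\}$ and $U=U'\cup U_0$. The faces of $P$ are pairwise vertex-disjoint and $|U|\le 4|P|$.

Let $K$ be a $U$-class disjoint from $P$. It is a union of $U_0$-classes not containing $f$,
so $|K\cap N|$ is even. It is also a union of $U'$-classes disjoint from $P'$, so $|K\cap A'|$ is even.
As $f\notin K$, the number $|K\cap A|$ is even.
\end{proof}

\section{Graphs with deleted faces}
\label{sec-deleted}

We next bound the cost of putting back the vertices of a set of disjoint faces.
However long these faces are, two vertices for each of them suffice once the classes avoiding them are even.

\begin{lemma}
\label{lm-extend}
Let $G$ be a plane signed graph, $P$ a non-empty set of pairwise vertex-disjoint faces of $G$, and
$W$ the set of vertices incident with the faces of $P$. Let $U$ be a set of vertices such that
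every $U$-class disjoint from $P$ is even. Then every transversal $Z$ of $G\setminus W$ can be extended
to a transversal of $G$ by adding at most $|U|+2|P|-2$ vertices.
\end{lemma}

\begin{proof}
The set $Y=Z\cup U\cup W$ is a transversal of $G$. We start with $X=Z\cup U$ and add vertices of $W$ to $X$
in steps, so that $Z\cup U\subseteq X\subseteq Y$ at all times.

Suppose that $X$ is not yet a transversal. By Proposition~\ref{prop-parity}, there is an odd $X$-class $K$, and
the $Y$-class containing $K$ is even. This $Y$-class therefore contains a second odd $X$-class $K'$.
An $X$-class disjoint from $P$ is a union of $U$-classes disjoint from $P$ and so is even.
Hence there are faces $f\in K\cap P$ and $f'\in K'\cap P$.

Take a path from $f$ to $f'$ in $\VF(G)$ that uses no vertex of $G$ outside $Y$.
Let $w_1,\ldots,w_m$ be the vertices of $W$ on this path, in order, and let $f_i$ be the unique face of $P$
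incident with $w_i$. The nodes next to $f$ and $f'$ on the path belong to $W$, so $f_1=f$ and $f_m=f'$.
Thus, for some $i$, the faces $f_i$ and $f_{i+1}$ lie in different $X$-classes.
All vertices of $G$ strictly between $w_i$ and $w_{i+1}$ on the path belong to $Y\setminus W\subseteq X$.
So, after adding $w_i$ and $w_{i+1}$ to $X$, the faces $f_i$ and $f_{i+1}$ lie in the same $X$-class.

Each step adds at most two vertices and decreases the number of $X$-classes that meet $P$.
This number is at most $|P|$ at the start and is always positive, so $X$ is a transversal
after at most $|P|-1$ steps.
\end{proof}

\section{Main result}

The theorem of Kr\'al', Sereni and Stacho follows from Lemmas~\ref{lm-greedy} and~\ref{lm-extend}.

\begin{theorem}
\label{thm-main}
Every plane signed graph $G$ satisfies $\tau(G)\le 6\nu(G)$.
If $G$ has an odd cycle, then $\tau(G)\le 6\nu(G)-2$.
\end{theorem}

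\begin{proof}
We use induction on the number of vertices. If $G$ has no odd face, then the empty set is a transversal by
Proposition~\ref{prop-parity}, so $G$ has no odd cycle and $\tau(G)=0$.
Otherwise, let $P$ and $U$ be obtained by applying Lemma~\ref{lm-greedy} to the set of all odd faces, and
let $W$ be the set of vertices incident with the faces of $P$.

Choose an odd cycle on the boundary of each face of $P$. These cycles are pairwise vertex-disjoint and
have all their vertices in $W$. Hence $W\neq\emptyset$ and $\nu(G)\ge\nu(G\setminus W)+|P|$.
Lemma~\ref{lm-extend} and the induction hypothesis now give
$$\tau(G)\le\tau(G\setminus W)+|U|+2|P|-2\le 6\nu(G\setminus W)+6|P|-2\le 6\nu(G)-2\;.\eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

The argument is an algorithm. The graph $B$ of Lemma~\ref{lm-local} is found by discarding edges one at a time,
each step of Lemma~\ref{lm-extend} is a path search, and the proof of Theorem~\ref{thm-main} makes
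a single recursive call on a smaller graph. So the algorithmic result of~\cite{bib-kral12} is recovered too.

\begin{corollary}
\label{cor-alg}
Given a planar signed graph $G$, one can find in polynomial time a packing $\CC$ and a transversal $X$
with $|X|\le 6|\CC|$. In particular, $|\CC|\ge\nu(G)/6$.
\end{corollary}

We close by noting that Lemma~\ref{lm-extend} can also replace the theorem on deadly faces
in~\cite{bib-puhlmann25}. That theorem is invoked in the base case of an induction on the number of faces,
for a plane graph $G'$ with $d$ pairwise vertex-disjoint marked faces that include all odd faces.
The inequality needed there is $\tau(G')\le 4\nu(G'\setminus W)+2d$, where $W$ is the set of vertices of
the marked faces. It is trivial if $G'$ has no odd face. Otherwise $G'\setminus W$ has fewer faces than $G'$, and
the inequality follows from Lemma~\ref{lm-extend} with $U=\emptyset$ and the induction hypothesis.
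The constant four still requires the structural lemmas of~\cite{bib-puhlmann25}, which we do not reprove.

\begin{thebibliography}{99}
\bibitem{bib-duchet82}
P.~Duchet and H.~Meyniel,
On Hadwiger's number and the stability number,
Ann.~Discrete Math.~13 (1982), 71--73.
\bibitem{bib-erdos65}
P.~Erd{\H o}s and L.~P\'osa,
On independent circuits contained in a graph,
Canad.~J.~Math.~17 (1965), 347--352.
\bibitem{bib-fiorini07}
S.~Fiorini, N.~Hardy, B.~Reed and A.~Vetta,
Approximate min-max relations for odd cycles in planar graphs,
Math.~Program.~Ser.~B 110 (2007), 71--91.
\bibitem{bib-goemans95}
M.~X.~Goemans and D.~P.~Williamson,
A general approximation technique for constrained forest problems,
SIAM J.~Comput.~24 (1995), 296--317.
\bibitem{bib-kral12}
D.~Kr\'al', J.-S.~Sereni and L.~Stacho,
Min-max relations for odd cycles in planar graphs,
SIAM J.~Discrete Math.~26 (2012), 884--895; arXiv:1108.4281.
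\bibitem{bib-kral04}
D.~Kr\'al' and H.-J.~Voss,
Edge-disjoint odd cycles in planar graphs,
J.~Combin.~Theory Ser.~B 90 (2004), 107--120.
\bibitem{bib-lebesgue40}
H.~Lebesgue,
Quelques cons\'equences simples de la formule d'Euler,
J.~Math.~Pures Appl.~(9) 19 (1940), 27--43.
\bibitem{bib-puhlmann25}
L.~Puhlmann and N.~Schlomberg,
Improved Erd{\H o}s-P\'osa inequalities for odd cycles in planar graphs,
arXiv:2512.22865 (2025).
\bibitem{bib-reed99}
B.~Reed,
Mangoes and blueberries,
Combinatorica 19 (1999), 267--296.
\bibitem{bib-schlomberg23}
N.~Schlomberg, H.~Thiele and J.~Vygen,
Packing cycles in planar and bounded-genus graphs,
Proc.~SODA 2023; arXiv:2207.00450.
\end{thebibliography}

\end{document}
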